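# A Square-Root Law for Signature Regression in Approximate Bayesian Computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression on path signatures is a general way of building summary statistics for time series simulators. It is justified by the universality of linear functionals of the signature. We determine how deep the signature must be for these functionals to retain the information in $n$ observations. For hidden Markov simulators, levels $2$ to $N$ together add at most $CN^2$ to the information in the sample mean, uniformly in $n$, while the full Fisher information is recovered once $N/\sqrt n\to\infty$. For discrete data, static kernels and delay transformations only replace the sample mean by block frequencies. We give regular models in which signature regression is inconsistent in mean square at depth $n^{1/2-\varepsilon}$. For the volatility of a Brownian motion, efficient regression with the untruncated signature kernel requires $\exp(cn^{1/5})$ training simulations.

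## 1 Introduction

Many scientific models can be simulated although their likelihood cannot be evaluated. Approximate Bayesian computation (ABC) fits such a model by keeping the parameters whose simulated output resembles the data. Resemblance is usually judged through summary statistics, and information discarded by the summaries is lost to the posterior.

For time series, Dyer, Cannon and Schmon (2021) proposed to obtain summaries from the *path signature*. Their Signature Regression ABC regresses the parameter linearly on the signature of the whole series, and uses the fitted value as the summary. The rationale is that linear functionals of the signature approximate every continuous function on a compact set of paths. That property says nothing about the depth required, and so leaves open whether the summaries remain informative as the series grows.

We answer this question. For a series of length $n$, the critical depth is $\sqrt n$.

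- Below it, linear functionals of the signature carry only $O(N^2)$ more information than the sample mean, although they have exponentially many coefficients (Theorem 1).
- Above it, they carry asymptotically all of the Fisher information (Theorem 2).
- For finite alphabets, the same obstruction holds for every static kernel and every fixed delay (Theorem 3).

We also find the depth at which each moment of an independent sample becomes learnable, and derive lower bounds for regression with the untruncated signature kernel. The lower bounds concern linear functionals and mean-square error. They do not cover arbitrary nonlinear uses of the signature, such as ABC with the signature distance.

### 1.1 Background

**Semi-automatic ABC.** Fearnhead and Prangle (2012) construct summaries by least-squares regression on candidate features. Suppose the summaries obey a central limit theorem, with covariance $V$ and mean derivative $\dot m$. Under regularity conditions and for small tolerances, the ABC posterior then has asymptotic precision $\dot m^\top V^{-1}\dot m$ (Frazier et al., 2018; Li and Fearnhead, 2018). We study the largest value of this quantity that signature features allow.

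**Signature regression.** Fermanian (2022) treats regression functions of finite depth. Horvath et al. (2026) obtain sharp approximation rates for smooth functionals of diffusions, and use the fact that truncated Brownian signatures have polynomial chaos kernels. Further rates appear in Abi Jaber et al. (2026), and Bayer and Kellermann (2026) bound the excess risk of signature kernel ridge regression. These results concern the approximation of a given functional. Here the target is the score, which changes with $n$ and depends on the finest scale of the data.

**Signatures of long series.** At a fixed depth, the signature of a centred and rescaled random walk converges to that of Brownian motion (Breuillard, Friz and Huesmann, 2009). The same holds for regenerative walks, with an area correction (Lopusanschi and Orenshtein, 2021). These limits suggest that information is lost at bounded depth, but they do not show how long the loss persists.

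**Polynomial methods.** Polynomials of degree about $\sqrt n$ can resolve unit distances near an endpoint of $[0,n]$. This underlies the reconstruction of words from subsequence counts (Krasikov and Roditty, 1997; Borwein, Erdélyi and Kós, 1999), and we use it for Theorem 2. For the converse we prove a discrete version of the simplex trace inequality of Warburton and Hesthaven (2003). Bounding all estimators of a given degree at once is in the spirit of Schramm and Wein (2022).

## 2 Path signatures

Let $e_0,\dots,e_d$ be the basis of $\mathbb R^{1+d}$, where $e_0$ is the time channel. The signature of a piecewise linear path $\gamma$ is the noncommutative series

$$\operatorname{Sig}(\gamma)=\sum_{m\ge0}\ \sum_{w\in\{0,\dots,d\}^m}\Big(\int_{t_1<\dots<t_m}d\gamma^{w_1}_{t_1}\cdots d\gamma^{w_m}_{t_m}\Big)e_w,\qquad e_w=e_{w_1}\cdots e_{w_m}.$$

For a series $a$, let $a_m$ be its level-$m$ part and $|a|$ the sum of the absolute values of its coefficients. A *readout of depth $N$* is a function $\ell(\operatorname{Sig}\gamma)$, where $\ell$ is linear and ignores the levels above $N$.

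### 2.1 Key properties

We use the following standard facts (Lyons, Caruana and Lévy, 2007).

- A segment with increment $v$ has signature $\exp v$, and concatenation of paths multiplies signatures.
- A path of $\ell^1$-length $L$ satisfies $|\operatorname{Sig}(\gamma)_m|\le L^m/m!$.
- By the shuffle identity, a product of readouts of depths $N$ and $N'$ is a readout of depth $N+N'$.

If $\gamma_t=(t,X_t)$ on $[0,n]$ and $\kappa_1,\dots,\kappa_{m-1}$ are polynomials, then

$$\int_{0<t_1<\dots<t_m<n}\ \prod_{j<m}\kappa_j(t_{j+1}-t_j)\,dX^{a_1}_{t_1}\cdots dX^{a_m}_{t_m}\tag{1}$$

is a readout of depth $m+\sum_j\deg\kappa_j$. Indeed, each power of a gap is a multiple of an iterated integral of the time channel.

### 2.2 The signature kernel

The signature kernel is the Euclidean inner product of two untruncated signatures (Király and Oberhauser, 2019). Given training pairs $(\gamma^{(i)},\theta^{(i)})_{i\le R}$, kernel ridge regression returns $\hat\theta=\langle\ell,\operatorname{Sig}(\cdot)\rangle$, where $\ell$ minimises

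$$\sum_{i\le R}\big\{\theta^{(i)}-\langle\ell,\operatorname{Sig}\gamma^{(i)}\rangle\big\}^2+\alpha\|\ell\|^2.\tag{2}$$

For $\alpha=0$ we take the interpolant of least norm.

### 2.3 Signatures of simulated series

The parameter $\theta$ ranges over a bounded open interval $\Theta$. Information bounds for vector parameters follow by taking one direction at a time.

**Assumption 1.** The hidden chain $(H_i)$ is stationary on a finite set, and its transition matrix $P_\theta$ is strictly positive and $C^1$ in $\theta$. Given the chain, the observations $Y_i\in\mathbb R^d$ are independent with positive densities $f_\theta(\cdot\mid H_i)$. The reference measure is not carried by an affine hyperplane. For each hidden state $h$:

- $f_\theta(y\mid h)$ is $C^1$ in $\theta$;
- locally in $\theta$, $e^{c|y|}(f_\theta+|\partial_\theta f_\theta|)$ has an integrable majorant for some $c>0$;
- $\partial_\theta\log f_\theta(Y_0\mid h)$ has a finite fourth moment.

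Independent observations are included. We represent them by two hidden states with the same emission law and uniform transitions, so that there are always at least two hidden states.

Unless stated otherwise, the path is the linear interpolation of the time-augmented cumulative sums $(i,Y_1+\dots+Y_i)$, $0\le i\le n$. Equivalently, the $Y_i$ are the increments of the observed path. Rescaling the channels does not change the space of readouts of a given depth.

## 3 The information in signature summaries

**Definition 1.** The *information at depth $N$* is

$$I_{n,N}(\theta)=\sup_F\frac{(\partial_\theta\mathbb E_\theta F)^2}{\operatorname{Var}_\theta F},$$

where $F$ ranges over the non-constant readouts of depth $N$.

This is the squared $L^2$ norm of the projection of the score onto the readouts. It is therefore at most the Fisher information $I_n(\theta)$ of the series. Level one consists of the elapsed time and $\sum_iY_i$, so $I_{n,1}$ is the information in the sample mean.

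### 3.1 Behaviour below depth $\sqrt n$

**Theorem 1.** *Under Assumption 1, for every $\theta$ there is a constant $C$ such that*

$$I_{n,N}(\theta)\le I_{n,1}(\theta)+CN^2\qquad\text{for all }n,N\ge1.$$

The main estimate is established in Appendix A, and the theorem is deduced in Section B.1. Levels $2$ to $N$ are thus worth $O(N^2)$ observations, however long the series is. By the shuffle identity, polynomials of degree $p$ in the depth-$N$ signature or log-signature satisfy the same bound with $pN$ in place of $N$.

### 3.2 Behaviour above depth $\sqrt n$

**Theorem 2.** *Under Assumption 1, if $N/\sqrt n\to\infty$, then $I_n(\theta)-I_{n,N}(\theta)=o(n)$.*

The proof is in Section B.2. Suppose the sample mean is inefficient, in the sense that $I_n-I_{n,1}\ge cn$. Then efficiency requires a depth of order at least $\sqrt n$, and any larger order suffices.

### 3.3 Static kernels and delay transformations

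In practice the data are often delay-embedded and then lifted by a static kernel. Let the observations take finitely many values and fix $q\ge1$. Put $v_i=(Y_{i-q+1},\dots,Y_i)$, and let $\phi$ be any map from such blocks to a Hilbert space.

Let $I^\phi_{n,N}$ be the information at depth $N$ for the path through the points $(i,\phi(v_i))$, $0\le i\le n$. Let $J_n$ be the supremum in Definition 1 taken over linear combinations of the counts of the blocks $(Y_{i-q},\dots,Y_i)$, $1\le i\le n$.

**Theorem 3.** *Under Assumption 1 with a finite alphabet, there is a constant $C$, independent of $\phi$, $n$ and $N$, such that*

$$I^\phi_{n,N}(\theta)\le J_n(\theta)+CN^2.$$

The proof is in Section B.3. At depth $o(\sqrt n)$, the signature adds nothing of first order to the block frequencies that the user selected by choosing the delay.

### 3.4 Signature Regression ABC

Give $\theta$ a prior with a positive continuous density. The *risk* of a statistic $F$ is $\mathbb E(F-\theta)^2$ under the joint law of parameter and data. This is the criterion that semi-automatic ABC seeks to minimise.

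**Proposition 1.** *Suppose that Assumption 1 holds and that $\mathbb E_\theta Y_0$ does not depend on $\theta$. There is $c>0$ such that the following hold for every $n$.*

*(a) Every readout of depth $N$ has risk at least $c/N^2$.*

*(b) Rescale the channels arbitrarily, and let $B=\mathbb E\sum_m4^m\|\operatorname{Sig}_m\|^2$ under the prior predictive law. For every training set and every $\alpha>0$, the estimator defined by (2) has risk at least $c/\log^2(2+BR/\alpha)$.*

The proof is in Section B.4.

## 4 Examples

### 4.1 Moments of independent observations

For independent data we can determine the order of the information throughout the range of depths. The case $r=2$ below shows that the term $N^2$ in Theorem 1 is optimal.

**Proposition 2.** *Let the $Y_i$ be independent, scalar and satisfy Assumption 1. Suppose that, for some $r\ge2$, the moments of order less than $r$ do not depend on $\theta$ and $\partial_\theta\mathbb E_\theta Y_0^r\neq0$. Then, for $r\le N\le\sqrt n$,*

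$$c\,n(N^2/n)^{r-1}\le I_{n,N}(\theta)\le C\{1+n(N^2/n)^{r-1}\}.$$

*Readouts of depth at most $n^{(r-2)/(2r-2)}$ have risk bounded away from zero.*

The proof is in Section B.5. Skewness becomes visible at depth $n^{1/4}$ and kurtosis at depth $n^{1/3}$, and the exponents increase to $1/2$.

For a concrete case, take

$$\mathbb P_\theta(Y=j)=2^{-r}\binom rj\{1+(-1)^j\theta\},\qquad 0\le j\le r,\quad |\theta|<\tfrac12.$$

The average of $(-1)^{Y_i}$ has risk at most $1/n$. Yet for any $\varepsilon>0$ and large enough $r$, no signature regression of depth $n^{1/2-\varepsilon}$ has vanishing risk, even with unlimited training data.

### 4.2 Brownian motion

Let $\theta\in(1,2)$, and consider the path $(t,\sqrt\theta\,W_t)$ on $[0,1]$.

**Proposition 3.** *(a) For the Stratonovich signature of the continuous path, the information at depth $N$ is exactly $\binom N2/(2\theta^2)$. This is the Fisher information of $\binom N2$ independent increments.*

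*(b) Interpolate the path at the times $i/n$, and let $3\le R\le e^{c\sqrt n}$. Draw $R$ independent training pairs from the joint law. With probability at least $1-1/R$, the estimator defined by (2) has risk at least $c(\log R)^{-5}$ for every $\alpha\ge0$.*

The proof is in Section B.6. Realised variance has risk $O(1/n)$. To match this rate, signature kernel regression needs $R\ge\exp(cn^{1/5})$, however the ridge parameter is tuned.

## 5 Conclusion

Linear functionals of the signature are universal, but the depth they need in order to be efficient on $n$ observations is $\sqrt n$. At that depth a dense regression has $\exp(c\sqrt n)$ coefficients, and the Brownian example shows that the kernel trick does not remove the cost.

The loss comes from taking a single signature of the whole series. Section B.2 approximates the score, within $\varepsilon\sqrt n$ in $L^2$, by the sum of a fixed polynomial over sliding windows. The increments in a window are linear combinations of the integrals $\int t^j\,dX$ over it, so this polynomial is a readout of the window's signature. Averaged window signatures therefore retain all but $\varepsilon^2n$ of the information, with a window length and depth independent of $n$. This supports windowing (Morrill et al., 2020) and the blocking suggested by Dyer, Cannon and Schmon (2021).

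### 5.1 Future work

We have not bounded the information in the full distribution of a readout. Such a bound would be needed for statements about ABC posteriors whose summaries are not asymptotically normal. Theorem 3 also leaves out infinite-dimensional lifts of continuous data, including the Gaussian static kernel. Finally, it would be interesting to find the limit of $I_{n,N}/n$ when $N/\sqrt n$ tends to a constant.

## References

- Abi Jaber, E., Bastide, D., Pécheul, R. and Rey, C. (2026). Convergence rates for truncated and discretised signature expansions. arXiv:2611.16087.
- Bayer, C. and Kellermann, J. (2026). Statistical guarantees for signature kernel ridge regression. arXiv:2611.17934.
- Borwein, P., Erdélyi, T. and Kós, G. (1999). Littlewood-type problems on $[0,1]$. *Proc. London Math. Soc.* 79.
- Breuillard, E., Friz, P. and Huesmann, M. (2009). From random walks to rough paths. *Proc. Amer. Math. Soc.* 137.
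- Cappé, O., Moulines, E. and Rydén, T. (2005). *Inference in Hidden Markov Models*. Springer.
- Dyer, J., Cannon, P. and Schmon, S. M. (2021). Approximate Bayesian computation with path signatures. arXiv:2106.12555.
- Fearnhead, P. and Prangle, D. (2012). Constructing summary statistics for approximate Bayesian computation. *J. R. Stat. Soc. B* 74.
- Fermanian, A. (2022). Functional linear regression with truncated signatures. *J. Multivariate Anal.* 192.
- Frazier, D. T., Martin, G. M., Robert, C. P. and Rousseau, J. (2018). Asymptotic properties of approximate Bayesian computation. *Biometrika* 105.
- Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality. *Bernoulli* 1.
- Horvath, B., Su, W., Su, W., Wang, B. and Zhang, R. (2026). How fast do signatures learn? arXiv:2607.17865.
- Király, F. J. and Oberhauser, H. (2019). Kernels for sequentially ordered data. *J. Mach. Learn. Res.* 20.
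- Krasikov, I. and Roditty, Y. (1997). On a reconstruction problem for sequences. *J. Combin. Theory A* 77.
- Li, W. and Fearnhead, P. (2018). On the asymptotic efficiency of approximate Bayesian computation estimators. *Biometrika* 105.
- Lopusanschi, O. and Orenshtein, T. (2021). Ballistic random walks in random environment as rough paths. *ALEA* 18.
- Lyons, T., Caruana, M. and Lévy, T. (2007). *Differential Equations Driven by Rough Paths*. Springer.
- Morrill, J., Fermanian, A., Kidger, P. and Lyons, T. (2020). A generalised signature method for multivariate time series feature extraction. arXiv:2006.00873.
- Schramm, T. and Wein, A. S. (2022). Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* 50.
- Warburton, T. and Hesthaven, J. S. (2003). On the constants in $hp$-finite element trace inverse inequalities. *Comput. Methods Appl. Mech. Engrg.* 192.

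## Appendix A. A covariance bound for regenerative sequences

Constants $c,C>0$ and $\rho\in(0,1)$ may change from line to line. They never depend on $n$, $N$ or the readout.

A series $a$ has *order at least $r$* if $a_m=0$ for $m<r$. It has *geometric growth* if $|a_m|\le C^{m+1}$ for all $m$. Geometric growth is preserved by products, and by inversion when the constant term is nonzero.

### A.1 Statement

A *cycle* is a random finite sequence of states $(z_1,\dots,z_\tau)$. Let $(Z_i)_{i\in\mathbb Z}$ be the stationary sequence formed by concatenating independent cycles, the cycle covering a given index being length-biased.

Each state $z$ carries a piecewise linear path in $\mathbb R^{1+d}$ with time increment $1$ and signature $g(z)$. For a cycle, let $L$ be the total length of these paths. Put $G=g(z_1)\cdots g(z_\tau)$, write its first level as $\tau e_0+D$, and set $E=\mathbb EG$. We assume:

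- **(R1)** $\mathbb Ee^{cL}<\infty$ for some $c>0$, and the law of $\tau$ is aperiodic.
- **(R2)** The covariance matrix of $(\tau,D)$ is invertible.

**Theorem 4.** *Let $\psi$ be a function of the state and $\Psi=\sum_{j\le\tau}\psi(z_j)$. Suppose that $\sum_{j\le\tau}|\psi(z_j)|$ has a finite fourth moment. Suppose also that, for some $\beta\in\mathbb R$ and $r\ge2$, the series*

$$a=\mathbb E[\Psi G]-\beta(E-1)$$

*has order at least $r$. Let $U,V$ be sets of states of positive probability. Then every*

$$F=1_U(Z_1)\,1_V(Z_n)\,\ell\{g(Z_1)\cdots g(Z_n)\}$$

*with $\ell$ of depth $N$ satisfies*

$$\Big|\mathbb E\Big[F\sum_{i=1}^n\psi(Z_i)\Big]\Big|\le C\big\{1+\sqrt n\,(N/\sqrt n)^{r-1}\big\}\|F\|_2.$$

The hypothesis on $a$ includes $\mathbb E\Psi=0$. The idea of the proof is that the correlations of $F$ with centred functions of $m$ different cycles are polynomial in the positions of those cycles. The effect of $\psi$ can be written in terms of the correlations at adjacent positions, where a polynomial of low degree can have only a small part of its mass.

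### A.2 Three lemmas

**Lemma 1.** *Let $m\ge1$ and $\Sigma=\{h\in\mathbb N_0^{m+1}:h_0+\dots+h_m=b\}$. For every polynomial $f$ of degree at most $p$ and every $j$,*

$$\sum_{h\in\Sigma,\ h_j=0}f(h)^2\le\frac{(p+1)(p+m)}{b+m}\sum_{h\in\Sigma}f(h)^2.$$

*Proof.* First let $f$ have degree at most $k$ and be orthogonal in $\ell^2(\Sigma)$ to all polynomials of lower degree. Write $f$ in the variables $h_i$, $i\neq j$. Let $h^{(i)}$ be obtained from $h$ by moving one unit from coordinate $i$ to coordinate $j$.

By Euler's identity, $\sum_{i\neq j}h_i\{f(h)-f(h^{(i)})\}$ equals $kf$ plus a polynomial of lower degree. Since $x^2-y^2\le2x(x-y)$,

$$\sum_{h\in\Sigma}\sum_{i\neq j}h_i\{f(h)^2-f(h^{(i)})^2\}\le2k\|f\|^2.$$

Changing variables in the second term shows that the left side equals

$$\sum_h(b-h_j)f(h)^2-\sum_{h_j\ge1}(b-h_j+m)f(h)^2=(b+m)\sum_{h_j=0}f(h)^2-m\|f\|^2.$$

Hence $\sum_{h_j=0}f^2\le(2k+m)\|f\|^2/(b+m)$.

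For general $f$, decompose orthogonally by degree. Then apply the Cauchy–Schwarz inequality and $\sum_{k=0}^p(2k+m)=(p+1)(p+m)$. ∎

**Lemma 2.** *Let $y_0,\dots,y_d$ be series of geometric growth, with zero constant terms and linearly independent first levels. Write $y_w=y_{w_1}\cdots y_{w_m}$. Every series $a$ of geometric growth has an expansion*

$$a=\sum_w\alpha_wy_w,\qquad\sum_{|w|=m}|\alpha_w|\le C^{m+1}.$$

*If $a$ has order at least $r$, then $\alpha_w=0$ for $|w|<r$.*

*Proof.* After a linear change of generators, $y_i=e_i+u_i(e)$ with $u_i$ of order at least $2$. Use the submultiplicative norm $\sum_m\delta^m|a_m|$. For small $\delta$, the map $x\mapsto e-u(x)$ is a contraction on the tuples without constant terms whose entries have norm at most $2\delta$.

Its fixed point satisfies $y(x)=e$. The substitutions $e\mapsto x$ and $e\mapsto y$ are then mutually inverse, because a one-sided inverse is two-sided on each finite-dimensional truncation. The $\alpha_w$ are the coefficients of $a(x)$. This series has finite norm for small $\delta$, and has order at least $r$ if $a$ does. ∎

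For $j\ge1$, let $W_j$ be the expectation of $1_V(Z_j)g(Z_1)\cdots g(Z_j)$ when a fresh cycle starts at index $1$.

**Lemma 3.** *There is a series $Q(j)$, whose level $m$ is a polynomial in $j$ of degree at most $m$, such that*

$$|(W_j-Q(j))_m|\le C^{m+1}\rho^j.$$

*The series $Q(0)$ has geometric growth and a positive constant term.*

*Proof.* Put $\Gamma(\zeta)=\mathbb E[\zeta^\tau G]$ and $\Delta(\zeta)=\mathbb E\sum_{j\le\tau}\zeta^j1_V(z_j)g(z_1)\cdots g(z_j)$. Then

$$\sum_{j\ge1}\zeta^jW_j=(1-\Gamma(\zeta))^{-1}\Delta(\zeta).$$

By (R1), and since $\tau\le L$, there is a disc $|\zeta|\le1+\delta$ on which $\Gamma_m$ and $\Delta_m$ are analytic and bounded by $C^{m+1}$. By aperiodicity we may choose it so that the only zero of $1-\Gamma_0$ is the simple zero at $1$.

Level $m$ of the generating function is a sum of $2^m$ terms

$$(1-\Gamma_0)^{-s-1}\Gamma_{m_1}\cdots\Gamma_{m_s}\Delta_{m'},\qquad m_i\ge1,\quad m_1+\dots+m_s+m'=m.$$

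It therefore equals $(1-\zeta)^{-m-1}\Xi_m(\zeta)$, with $\Xi_m$ analytic and bounded by $C^{m+1}$.

Move the contour in Cauchy's formula to $|\zeta|=1+\delta$. This gives the stated estimate, with

$$Q(j)_m=-\operatorname{Res}_{\zeta=1}\ \zeta^{-j-1}(1-\zeta)^{-m-1}\Xi_m(\zeta).$$

The residue is a polynomial in $j$ of degree at most $m$. Integration over a small circle about $1$ bounds $Q(0)_m$ by $C^{m+1}$. Finally, $Q(0)_0=\Delta_0(1)/\mathbb E\tau=\mathbb P(Z_1\in V)$. ∎

### A.3 Proof of Theorem 4

**Step 1: reduction to a fixed number of cycles.** Let $\chi$ equal $1$ on $[0,(n+1)/3]$, vanish beyond $2(n+1)/3$, and be linear in between. Then $\chi(i)+\chi(n+1-i)=1$.

Reversing the sequence, the cycles and the words of the tensor algebra preserves all the hypotheses. It is therefore enough to bound the correlation of $F$ with $\sum_{i\ge1}\chi(i)\psi(Z_i)$.

Let $T_0$ be the last index of the cycle containing index $1$. Number the later cycles $1,2,\dots$, with last indices $T_k$, signatures $G^{(k)}$ and sums $\Psi_k$. Put $K=\lceil2(n+1)/(3\mathbb E\tau)\rceil$ and $c_k=\chi(k\mathbb E\tau)$. We claim that

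$$\Big\|\sum_{i\ge1}\chi(i)\psi(Z_i)-\sum_{k=1}^Kc_k\Psi_k\Big\|_2\le C.\tag{3}$$

The initial piece has bounded norm, and only cycles with $k\le n$ contribute. Freezing the weight on cycle $k$ at $\chi(T_{k-1})$ costs $O(1/n)$ in norm for each cycle. What remains is the martingale sum $\sum_{k\le n}\{\chi(T_{k-1})-c_k\}\Psi_k$, whose second moment is at most $C\sum_{k\le n}k/n^2$. This proves (3).

In particular $\|\sum_{i\le n}\psi(Z_i)\|_2\le C\sqrt n$. We may therefore assume that $n$ is large and that $N\le\delta\sqrt n$, for a small constant $\delta$. From now on, all series are truncated at level $N$.

**Step 2: conditional expectations are almost readouts.** Let $t(g)$ be the time increment of a signature $g$. It is a level-one coordinate. By Lemma 3, $\ell\{gQ(n-t(g))\}$ is a sum of level-$k$ coordinates of $g$ multiplied by polynomials in $t(g)$ of degree at most $N-k$. The shuffle identity gives a linear functional $\tilde\ell$ of depth $N$ such that

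$$\tilde\ell(g)=\ell\{gQ(n-t(g))\}\quad\text{for all signatures }g.$$

Put $M=\max_w|\tilde\ell(e_w)|$.

Let $\mathcal D_s$ be the linear span of the signatures with time increment $s$. Then $\mathcal D_s\mathcal D_{s'}\subset\mathcal D_{s+s'}$ and $W_j\in\mathcal D_j$. The distance from the polynomial $Q(j)\exp(-je_0)$ to $\mathcal D_0$ tends to zero as $j\to\infty$, so it vanishes identically. Thus $Q(j)\in\mathcal D_j$ for every $j$.

The inverse of $Q(0)$ is a finite geometric series, so it lies in $\mathcal D_0$. It has norm at most $C^N$. For $x\in\mathcal D_n$, linearity gives $\tilde\ell(x)=\ell(xQ(0))$. Consequently

$$|\ell(x)|=|\tilde\ell(xQ(0)^{-1})|\le C^NM|x|\qquad(x\in\mathcal D_n).\tag{4}$$

Let $0\le k\le K+N$ and $S_k=g(Z_1)\cdots g(Z_{T_k})$. Let $\mathcal F_k$ be generated by the states and cuts from index $1$ to $T_k$. On the event $\{T_k\le0.9n\}$, with $j=n-T_k$,

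$$\mathbb E[F\mid\mathcal F_k]-1_U(Z_1)\tilde\ell(S_k)=1_U(Z_1)\,\ell\{S_k(W_j-Q(j))\}.$$

By (4) and Lemma 3, this is at most $C^N\rho^{n/10}M|S_k|$ in absolute value.

The complementary event has probability at most $e^{-cn}$, by (R1). On it we use $|\tilde\ell(S_k)|\le M|S_k|$ and bound $|F|$ by (4). Factorial decay and (R1) show that $|S_k|$ and $|g(Z_1)\cdots g(Z_n)|$ have $L^4$ norm at most $(Cn)^N=e^{o(n)}$. Hence the difference above has $L^2$ norm at most $e^{-cn}M$.

Now average over the initial piece, which is independent of the later cycles. Put

$$A=\mathbb E[1_U(Z_1)S_0],\qquad\Phi_k=\tilde\ell(AG^{(1)}\cdots G^{(k)}).$$

The series $A$ has geometric growth and a positive constant term, and

$$\big\|\mathbb E[F\mid\text{cycles }1,\dots,k]-\Phi_k\big\|_2\le e^{-cn}M\qquad(0\le k\le K+N).\tag{5}$$

**Step 3: a bound on $M$.** Let $\varphi_0,\dots,\varphi_d$ be the centred and whitened coordinates of $(\tau,D)$, and put $y_i=\mathbb E[\varphi_iG]$. By (R1) and (R2), these series satisfy the hypotheses of Lemma 2.

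For a word $w$ of length $m\le N$, independence of the cycles gives

$$\tilde\ell(Ay_w)=\mathbb E\Big[\Phi_m\prod_{j\le m}\varphi_{w_j}(\text{cycle }j)\Big].$$

By (5), this is at most $\|F\|_2+e^{-cn}M$ in absolute value.

Apply Lemma 2 to $A^{-1}$ and to each $e_i$, and multiply the expansions. This writes every $e_u$ with $|u|\le N$ as a combination of the $Ay_w$ with total coefficient mass at most $C^N$. Thus $M\le C^N(\|F\|_2+e^{-cn}M)$, and so $M\le2C^N\|F\|_2$ for large $n$.

The right side of (5) is therefore at most $e^{-cn}\|F\|_2$. In particular $\|\Phi_k\|_2\le2\|F\|_2$ for $k\le K+N$.

**Step 4: the trace inequality.** For a word $w$ of length $m$, with $1\le m\le N$, define

$$f_w(h_0,\dots,h_m)=\tilde\ell(AE^{h_0}y_{w_1}E^{h_1}\cdots y_{w_m}E^{h_m}).$$

Since $E^h=\sum_j\binom hj(E-1)^j$, and neither $E-1$ nor the $y_i$ have constant terms, $f_w$ is a polynomial of degree at most $N-m$.

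When $\sum_jh_j=K-1$, the value $f_w(h)$ is the inner product of $\Phi_{K-1+m}$ with a product of $\varphi_{w_1},\dots,\varphi_{w_m}$, evaluated on the $m$ cycles specified by $h$. For different $h$ these products are orthonormal. Bessel's inequality gives $\sum_hf_w(h)^2\le4\|F\|_2^2$.

Apply Lemma 1 successively to $h_1,\dots,h_{m-1}$. Each application contributes a factor of at most $N^2/K$, so

$$\sum_{k=1}^K\tilde\ell(AE^{k-1}y_wE^{K-k})^2\le4(N^2/K)^{m-1}\|F\|_2^2.\tag{6}$$

Finally, independence and the definition of $a$ give

$$\mathbb E[\Phi_K\Psi_k]=\tilde\ell(AE^{k-1}aE^{K-k})+\beta(\mathbb E\Phi_K-\mathbb E\Phi_{K-1}).$$

Both expectations in the last term are within $e^{-cn}\|F\|_2$ of $\mathbb EF$. Expand $a$ by Lemma 2, and use (5), (6) and the Cauchy–Schwarz inequality:

$$\Big|\mathbb E\Big[F\sum_{k=1}^Kc_k\Psi_k\Big]\Big|\le\Big\{Cne^{-cn}+2\sqrt K\sum_{m\ge r}C^{m+1}(N/\sqrt K)^{m-1}\Big\}\|F\|_2.$$

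Since $K$ is comparable to $n$, for small $\delta$ the series is at most twice its first term. Together with (3), this proves the theorem. ∎

## Appendix B. Proofs

Throughout, $\xi_n$ is the score of the observations. With

$$s_i=\partial_\theta\log\{P_\theta(H_{i-1},H_i)f_\theta(Y_i\mid H_i)\},$$

it is the conditional expectation, given the observations, of $\sum_{i=1}^ns_i$ plus a bounded initial term.

### B.1 Proof of Theorem 1

Take $Z_i=(H_{i-1},H_i,Y_i)$ and $g(Z_i)=\exp(e_0+Y_i)$. Cut the sequence after each $i$ with $H_i=1$.

The cycle length has geometric tails and takes the values $1$ and $2$ with positive probability, so (R1) holds. If a linear combination of $\tau$ and the coordinates of $D$ is constant, conditioning on the hidden path shows that the coefficients of $D$ vanish. The coefficient of $\tau$ then vanishes too, which proves (R2).

Let $\mu=\mathbb EY_0$, so that $\mathbb ED=\mu\mathbb E\tau$. By orthogonal projection, choose $\lambda$ such that

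$$\psi(Z_i)=s_i-\lambda\cdot(Y_i-\mu)\quad\text{satisfies}\quad\mathbb E[\Psi(D-\mu\tau)]=0.$$

We have $\mathbb E\Psi=0$. The first level of $\mathbb E[\Psi G]$ is $\mathbb E[\Psi\tau](e_0+\mu)$, which is a multiple of the first level of $E$. So Theorem 4 applies with $r=2$.

Writing $\Pi_N$ for the projection onto readouts of depth $N$, we obtain

$$\Big\|\Pi_N\xi_n-\lambda\cdot\sum_{i\le n}(Y_i-\mu)\Big\|_2\le CN.$$

The subtracted term is a readout of depth one. By Pythagoras, $I_{n,N}-I_{n,1}=\|(\Pi_N-\Pi_1)\xi_n\|_2^2\le CN^2$. ∎

### B.2 Proof of Theorem 2

We use two consequences of the positivity of $P_\theta$.

- *Mixing.* For a bounded number of index blocks separated by gaps of at least $u$, the joint law has density $1+O(\rho^u)$ relative to the product of the block laws.
- *Forgetting.* Adding observations at distance more than $u$ from $i$ changes the conditional law of $(H_{i-1},H_i)$ by at most $C\rho^u$ in total variation (Cappé, Moulines and Rydén, 2005, Section 4.3).

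**Reduction to monomials.** Let $s_{i,u}$ be the conditional expectation of $s_i$ given the observations within distance $u$ of $i$. Forgetting gives $\|s_{i,u+1}-s_{i,u}\|_2\le C\rho^u$. Mixing then gives

$$\Big\|\sum_i(s_{i,u+1}-s_{i,u})\Big\|_2\le C\sqrt{n(u+1)}\,\rho^u.$$

So, for large fixed $u$ and large $n$, the score is within $\varepsilon\sqrt n$ of the sum of a fixed square-integrable function over sliding windows. Polynomials are dense in $L^2$ of a law with an exponential moment. By mixing, we may take this function to be a polynomial, at a further cost of $\varepsilon\sqrt n$.

It remains to approximate, with error $o(\sqrt n)$ in standard deviation, each sum

$$V_h=\sum_iY_i^{a_1}Y^{a_2}_{i+h_1}\cdots Y^{a_m}_{i+h_1+\dots+h_{m-1}},\qquad h\in\mathbb N_0^{m-1}.$$

The sum runs over those $i$ for which all indices lie in $[1,n]$.

For fixed $m$, we have $\operatorname{Var}V_h\le Cn$ uniformly in $h$. Indeed, suppose that the index sets of two terms are at distance $u$. Their union splits into at most $2m$ blocks, each belonging to one term and separated by gaps of at least $u$. By mixing, the covariance is $O(\rho^u)$. Summing over the second term gives a constant.

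**Polynomial kernels.** Substitute $x=n\sin^2(\vartheta/2)$ for $\vartheta\in[0,\pi]$, and let

$$J(\vartheta)=\{\sin(k\vartheta/2)/\sin(\vartheta/2)\}^4.\tag{7}$$

Fix an integer $x_0\ge0$, corresponding to an angle $\vartheta_0=O(n^{-1/2})$. The function $J(\vartheta-\vartheta_0)+J(\vartheta+\vartheta_0)$ is a nonnegative polynomial in $x$ of degree at most $2k-2$. Normalise it to a probability density on $[0,n]$.

Before normalisation, and relative to $\sin\vartheta\,d\vartheta$, its mass on $[\vartheta_0,\vartheta_0+1/k]$ is at least $ck^2$. It is bounded by $C|\vartheta-\vartheta_0|^{-4}$, so its mass on $|\vartheta-\vartheta_0|>\eta/\sqrt n$ is at most $C_\eta n$. On the remaining set, $|x-x_0|\le C\eta$ for $\eta\le1$. Hence the density converges weakly to the point mass at $x_0$ when $k/\sqrt n\to\infty$.

**Approximation.** Take $k=\lfloor N/(2m)\rfloor$, and let $\kappa_j$ be this density for $x_0=h_j$. The readout $F$ in (1) has depth at most $N$. Splitting the integral into unit cells gives $F=\sum_{h'}p(h')V_{h'}$.

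Here $p$ is the law of the increments of $\lceil t_1\rceil,\dots,\lceil t_m\rceil$, when $t_1$ is uniform on $(0,1)$ and the gaps are drawn independently from the $\kappa_j$. Since $p(h)\to1$,

$$\operatorname{sd}(F-V_h)\le C\{1-p(h)\}\sqrt n=o(\sqrt n).$$

The score is therefore at distance $o(\sqrt n)$ from the readouts of depth $N$. The square of this distance is $I_n-I_{n,N}$. ∎

### B.3 Proof of Theorem 3

We replace the lifted path by one that satisfies (R2) and does not depend on $\phi$.

The $v_i$ form a walk on the de Bruijn graph, whose edges are the blocks of length $q+1$. Fix a constant block $o$, with its loop $\epsilon_0$, and choose an undirected spanning tree. Let $\epsilon_0,\dots,\epsilon_d$ be the edges outside the tree. In this section $d$ denotes this number of edges minus one.

Let $\sigma(\epsilon)$ be the signature of the lifted segment along an edge $\epsilon$. Let $p_v$ be the signature along the tree path from $o$ to $v$, and let $t_v$ be its time increment. For $\epsilon_j:v\to v'$, put

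$$x_j=p_v\sigma(\epsilon_j)p_{v'}^{-1},\qquad b_j=t_v+1-t_{v'}.$$

For an edge $\epsilon:v\to v'$, define a signature in $\mathbb R^{1+d}$ by

$$g(\epsilon)=\exp(-t_ve_0)\,u(\epsilon)\exp(t_{v'}e_0).$$

Here $u=1$ on tree edges, $u(\epsilon_0)=\exp e_0$, and $u(\epsilon_j)=\exp(e_j)\exp(b_je_0)$ for $j\ge1$. Every $g(\epsilon)$ has time increment $1$.

Let $\iota$ be the homomorphism of truncated algebras given by $e_0\mapsto\log x_0$ and $e_j\mapsto\log(x_jx_0^{-b_j})$. With $\bar p_v=x_0^{-t_v}p_v$, we have $\iota(g(\epsilon))=\bar p_v\sigma(\epsilon)\bar p_{v'}^{-1}$. If $S$ is the product of the $g(\epsilon)$ along the walk, the lifted signature is therefore $\bar p_{v_0}^{-1}\iota(S)\bar p_{v_n}$.

So every readout of the lifted path lies in the space

$$\mathcal S=\Big\{\sum_{v,v'}1\{v_0=v,\ v_n=v'\}\,\ell_{vv'}(S):\ \ell_{vv'}\text{ of depth }N\Big\}.$$

This space also contains the edge counts. Given the endpoints and $n$, these are affine functions of the counts of $\epsilon_1,\dots,\epsilon_d$, which are level-one coordinates of $S$.

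Take $Z_i=(H_{i-1},H_i,Y_{i-q},\dots,Y_i)$, and cut after each $i$ with $H_i=1$ and $v_i=o$. The cycle length has geometric tails. Every nonempty closed walk at $o$ occurs as a cycle with positive probability, because the hidden chain can avoid state $1$ until the end. In particular (R1) holds.

The support of $(\tau,D)$ is closed under addition. It spans $\mathbb R^{1+d}$, because $(\tau,D)$ are coordinates on the cycle space of a strongly connected graph. It therefore lies in no affine hyperplane, and (R2) holds.

Now repeat Section B.1, with the indicators of $\epsilon_1,\dots,\epsilon_d$ in place of $Y_i$. Apply Theorem 4 separately to each pair of endpoints. The projection of the score onto $\mathcal S$ is then within $CN$ of an affine function of the edge counts, and Pythagoras completes the proof. ∎

### B.4 Proof of Proposition 1

We use a form of the van Trees argument (Gill and Levit, 1995).

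**Lemma 4.** *Let $\Lambda_{n,N}\ge1$ satisfy $\sup_{n,N}I_{n,N}(\theta)/\Lambda_{n,N}<\infty$ for each $\theta$. Then every readout of depth $N$ has risk at least $c/\Lambda_{n,N}$.*

*Proof.* For a readout $F$, write $m(\theta)=\mathbb E_\theta F$. Both $m'$ and $\operatorname{Var}_\theta F$ are continuous in $\theta$. For each integer $j$, consider the set of $\theta$ at which $m'(\theta)^2\le j\Lambda_{n,N}\operatorname{Var}_\theta F$ for all $n$, $N$ and $F$. These sets are closed and cover $\Theta$. By Baire's theorem, one of them contains an interval.

Let $\omega$ be a smooth probability density with compact support in that interval. Integration by parts and the Cauchy–Schwarz inequality give

$$1=\int m'\omega+\int(m-\theta)\,\omega'\le C\sqrt{\Lambda_{n,N}\,\mathbb E(F-\theta)^2}.\qquad∎$$

If the mean is constant, then $I_{n,1}=0$. Part (a) follows from Theorem 1 and Lemma 4.

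For part (b), truncating $\langle\ell,\operatorname{Sig}\rangle$ at depth $N$ changes it by at most $2^{-N}\sqrt B\,\|\ell\|$ in $L^2$. Apply part (a) with $N=\lceil C\log(2+B\|\ell\|^2)\rceil$, for a large constant $C$. This gives

$$\mathbb E(\langle\ell,\operatorname{Sig}\rangle-\theta)^2\ge c/\log^2(2+B\|\ell\|^2).\tag{8}$$

Comparing the minimiser of (2) with $\ell=0$ shows that $\alpha\|\ell\|^2\le CR$. ∎

### B.5 Proof of Proposition 2

**Upper bound.** Use the cycles of Section B.1, which are now cut independently of the observations, and take $\psi(Z_i)=s_i$. The series $\mathbb E[s_i\exp(e_0+Y_ie_1)]$ has order at least $r$, because its lower levels are derivatives of constant moments. Conditioning on $\tau$ shows that the same holds for $\mathbb E[\Psi G]$.

Theorem 4 with $\beta=0$ gives the upper bound for all $N$. The statement about the risk follows from Lemma 4.

**Lower bound.** Subtracting a multiple of the time channel preserves the space of readouts, so we may assume that $\mathbb EY_0=0$. Put $k=\max(1,\lfloor N/(2r)\rfloor)$ and $b=n/k^2\ge1$. Let $\kappa(x)=J(\vartheta)/k^4$, with $J$ as in (7). Then $\kappa\ge c$ on $[0,1]$ and $0\le\kappa(x)\le\min\{1,(b/x)^2\}$.

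Let $F$ be the readout (1) with $m=r$ and every $\kappa_j=\kappa$. It has depth at most $N$. It is a weighted sum of products $Y_{i_1}\cdots Y_{i_r}$ with $i_1\le\dots\le i_r$, and the weights are at most

$$C\prod_{j<r}\{1+(i_{j+1}-i_j)/b\}^{-2}.$$

Only the terms with all indices equal have a mean that depends on $\theta$. Their weights are at least $c$, so $|\partial_\theta\mathbb EF|\ge cn$.

Two terms have zero covariance unless they share an index and every index occurs at least twice in their union. In that case there are at most $r$ distinct indices, and the gap factors link them in a connected graph. Summing along a spanning tree gives $\operatorname{Var}F\le Cnb^{r-1}$. Hence $I_{n,N}\ge cn/b^{r-1}$, as required. ∎

### B.6 Proof of Proposition 3

**(a)** Put $E_t=\exp\{t(e_0+\theta e_1^2/2)\}$. The signature solves the Itô equation

$$dS=S(e_0+\theta e_1^2/2)\,dt+\sqrt\theta\,Se_1\,dW.$$

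By Duhamel's formula, the second chaos kernel of $\ell(S)$ on $\{s<t\}$ is $\theta f$, where

$$f(s,t)=\ell(E_se_1E_{t-s}e_1E_{1-t}).$$

This is a polynomial of degree at most $N-2$, and

$$\partial_\theta\mathbb E\,\ell(S)=\tfrac12\int_0^1f(t,t)\,dt,\qquad\operatorname{Var}\ell(S)\ge\theta^2\int_{s<t}f^2.$$

Every such polynomial arises, with equality in the variance bound, from words containing $e_1$ exactly twice.

Replace $f$ by its average $p(u)$ over the segment $t-s=u$. This does not increase the degree or the norm, and it preserves the diagonal integral. The information is therefore

$$\frac1{4\theta^2}\sup_{\deg p\le N-2}\frac{p(0)^2}{\int_0^1p(u)^2(1-u)\,du}.$$

The orthonormal polynomials $p_j$ for the weight $1-u$ satisfy

$$p_j(0)^2=-\int_0^1\{(1-u)^2p_j^2\}'\,du=2j+2.$$

The supremum is $\sum_{j\le N-2}(2j+2)=N(N-1)$, which proves (a).

**(b)** We bound $B$ and $\|\ell\|$ in (8).

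Let $g$ be the signature of one step of the doubled path. For fixed $\theta$, the expectation defining $B$ is a sum of coefficients of $(\mathbb E[g\otimes g])^n$. Terms with an odd number of space letters have mean zero, so

$$|\mathbb E[g\otimes g]|\le e^{4/n}\,\mathbb E\cosh(4\sqrt{\theta/n}\,W_1)=e^{(4+8\theta)/n}.$$

Thus $B\le e^{20}$.

For every $\alpha\ge0$, the minimiser of (2) has norm at most that of any interpolant of the training set. We construct one.

Let $m=\lceil C_0\log R\rceil$. Let $u(\gamma)\in\mathbb R^m$ list the integrals of the first $m$ orthonormal Legendre polynomials on $[0,1]$ against the space channel. Given $\theta$, this vector is centred Gaussian with covariance $\theta\Gamma$, where $\Gamma$ is the Gram matrix of the cell averages of these polynomials. Since $m\le c'\sqrt n$ with $c'$ small, the Poincaré inequality and the $L^2$ Markov inequality $\|p'\|_2\le Cm^2\|p\|_2$ give $\tfrac12I\preceq\Gamma\preceq I$.

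Write $u_i=u(\gamma^{(i)})$ and $\hat u_i=u_i/\|u_i\|$. For large $C_0$, Gaussian tail bounds and a union bound show that, with probability at least $1-1/R$,

$$\|u_i\|\ge1\quad\text{and}\quad|\langle\hat u_i,\hat u_j\rangle|\le\tfrac12\qquad(i\neq j).$$

With $k=\lceil\log_2R\rceil+1$, the matrix $(\langle\hat u_i,\hat u_j\rangle^k)$ has unit diagonal and off-diagonal absolute row sums at most $1/2$. Hence there is an interpolant

$$\sum_{j\le R}c_j\langle\hat u_j,u(\cdot)\rangle^k,\qquad|c_j|\le4.$$

Each $\langle\hat u_j,u(\cdot)\rangle$ is a readout of depth $m$, with coefficient sum at most $(Cm)^m$. Its $k$th shuffle power has coefficient sum at most $(mk)!\,(Cm)^{mk}$. Therefore

$$\log\|\ell\|\le Cmk\log(mk)\le C(\log R)^{5/2},$$

and (8) completes the proof. ∎
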